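\documentclass[12pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{theorem*}{Theorem}

\newcommand{\dnf}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\newcommand{\adnf}{\dnf^{*}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\seq}[1]{\langle #1 \rangle}

\title{Commuting Coheirs in Short and Tame Abstract Elementary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boney and Grossberg proved that $\kappa$-coheir is an independence relation in a fully tame and type short AEC with a monster model, provided that it satisfies Existence and Extension and that the weak $\kappa$-order property fails. We give a simpler proof. A coheir type can be realized against any set of conjugates of its parameter at once, and alternating this observation shows that coheirs commute. Symmetry and uniqueness are both immediate consequences. The same argument proves that coheir is canonical. Combined with a known result on stability, it also shows that the hypothesis on the order property can be deleted.
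\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Over a model of a stable first order theory, the nonforking extensions of a type are its coheirs; see Lascar and Poizat \cite{lp}. Makkai and Shelah \cite{ms} adapted this description to categorical $L_{\kappa,\omega}$ theories with $\kappa$ strongly compact. Boney and Grossberg \cite[Theorem 5.1]{bg} then carried it to Abstract Elementary Classes (AECs), with no large cardinal. Our purpose is to give a simpler proof of their theorem.

\begin{theorem*}[\ref{mainthm}]
Suppose that the AEC $K$ has amalgamation, joint embedding, and no maximal models, that $\kappa > LS(K)$, and that
\begin{enumerate}
\item $K$ is fully $<\kappa$-tame and -type short;
\item the weak $\kappa$-order property fails in $K$; and
\item $\kappa$-coheir has Existence and Extension.
\end{enumerate}
Then $\kappa$-coheir is an independence relation.
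\end{theorem*}

The substance of the theorem is symmetry and uniqueness. In \cite[Section 4]{bg}, an order is built inside the base model, by an induction that maintains four conditions and chooses two small models at each stage. Symmetry is deduced from this and uniqueness is deduced from symmetry, each with its own reduction to small tuples. The proof here differs in three ways.

\begin{enumerate}
\item The order is built from conjugates of the given tuples, so no type has to be approximated along the way. The recursion remembers only that its terms are conjugates, and the rule for choosing them is the definition of the order property itself.

\item Symmetry and uniqueness are read off from one statement, Proposition \ref{commute}, and neither depends on the other. In proving them, we reduce to small tuples once and use the definition of coheir once.

\item The recursion does not mention coheir and need not stop at $\kappa$. The first point gives a short proof of the canonicity of coheir, due to Boney, Grossberg, Kolesnikov, and Vasey \cite[Theorem 6.7]{bgkv}; see Corollary \ref{canon}. The second allows hypothesis (2) to be deleted, which appears to be new; see Theorem \ref{noop}.
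\end{enumerate}

The ingredients have a history. The statement of Proposition \ref{commute} is a symmetric form of \cite[Lemma 4.3]{bg}, which follows \cite[Proposition 4.6]{ms}. Our proof of it adapts two standard first order facts: coheirs are invariant, and invariant types commute in a stable theory (see Simon \cite[Chapter 2]{simon}). Proving symmetry by building an order from nonsplitting extensions is also well known. The closest instance is \cite[Theorem 5.14]{bgkv}; see also Lessmann \cite[Theorem 2.20]{lessmann}. What we add is an arrangement of that idea which yields exactly two types, as (2) requires, and which gives uniqueness along with symmetry.

Vasey \cite[Theorem 5.15]{vinf} later obtained symmetry and uniqueness over $\kappa$-saturated models without Extension, by translating Galois types into an infinitary syntax. He forbids a different order property. His assumption agrees with (2) when $\kappa = \beth_\kappa$, but it never holds for successor $\kappa$ (Remark \ref{succ}), so his result does not contain the theorem above.

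Sections \ref{prelim} and \ref{axioms} contain the definitions and the routine axioms. Sections \ref{connect} and \ref{main} prove the theorem, using nothing beyond the basic properties of AECs and their monster models. Section \ref{revisit} removes hypothesis (2) and is not needed for the main theorem.

\section{Preliminaries}\label{prelim}

General background on AECs can be found in Baldwin \cite{baldwin}.

\begin{hypothesis}
Throughout, $K$ is an AEC with amalgamation, joint embedding, and no maximal models, and $\kappa > LS(K)$ is a cardinal, possibly singular. \emph{Small} means of size less than $\kappa$.
\end{hypothesis}

We work in a monster model $\sea$. All models are strong submodels of $\sea$, so inclusion between them implies $\prec$ by coherence. Sets are identified with sequences enumerating them, and these may have any length. We write $A \equiv_M A'$ when $gtp(A/M) = gtp(A'/M)$, that is, when some $f \in Aut_M \sea$ sends $A$ to $A'$ term by term. By the L\"owenheim--Skolem axiom, a small subset of a model $N$ lies in a small $N^- \prec N$.

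Tameness is due to Grossberg and VanDieren \cite{gv}, and type shortness to Boney \cite{boney}.

\begin{defin}
$K$ is \emph{fully $<\kappa$-tame and -type short} iff the following hold for every model $M$ and all sequences $A, A'$ with a common index set $I$.
\begin{enumerate}
\item If $A \equiv_{M^-} A'$ for every small $M^- \prec M$, then $A \equiv_M A'$.
\item If $A \rest I_0 \equiv_M A' \rest I_0$ for every small $I_0 \subseteq I$, then $A \equiv_M A'$.
\end{enumerate}
\end{defin}

Together, the two clauses say that $A \equiv_M A'$ can be checked on corresponding small subtuples over small submodels of $M$.

\section{Coheir and the axioms of independence}\label{axioms}

The next two definitions are \cite[Definitions 3.2 and 3.3]{bg}.

\begin{defin}
For $M \prec N$, write $A \dnf_M N$ iff $M$ realizes $gtp(a/N^-)$ whenever $a$ is a small tuple from $A$ and $N^- \prec N$ is small. This relation is called \emph{$\kappa$-coheir}.
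\end{defin}

\begin{defin}
A relation $A \adnf_M N$ between sets $A$ and models $M \prec N$ is an \emph{independence relation} iff it has the following properties. In $(E)$, $(S)$, and $(U)$, the models have size at least $\kappa$.
\begin{enumerate}
\item[$(I)$] {\bf Invariance.} The relation is preserved by automorphisms of $\sea$.

\item[$(M)$] {\bf Monotonicity.} $A \adnf_M N$ implies $A' \adnf_{M'} N'$ whenever $A' \subseteq A$ and $M \prec M' \prec N' \prec N$.

\item[$(T)$] {\bf Transitivity.} For $M \prec M'$, the conditions $A \adnf_{M'} N$ and $M' \adnf_M N$ imply $A \adnf_M N$.

\item[$(C)_{<\kappa}$] {\bf Continuity.}
\begin{enumerate}
\item Let $M \prec N$. Suppose that, whenever $A' \subseteq A$ and $N' \prec N$ are small, $A' \adnf_{M'} N^*$ holds for some $M' \prec M$ and some $N^*$ with $M', N' \prec N^* \prec N$. Then $A \adnf_M N$.
\item If $\seq{A_i, M_i : i \in I}$ increases along a $\kappa$-directed order and $A_i \adnf_{M_i} N$ for each $i$, then $\bigcup_i A_i \adnf_{\bigcup_i M_i} N$.
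\end{enumerate}

\item[$(E)$] {\bf Existence.} $A \adnf_M M$ always holds.\\
{\bf Extension.} If $A \adnf_M N$ and $N \prec N^+$, then $A' \adnf_M N^+$ for some $A' \equiv_N A$.

\item[$(S)$] {\bf Symmetry.} If $A \adnf_M N$ and $B \subseteq N$, then $B \adnf_M N'$ for some $N' \succ M$ containing $A$.

\item[$(U)$] {\bf Uniqueness.} If $A \adnf_M N$, $A' \adnf_M N$, and $A \equiv_M A'$, then $A \equiv_N A'$.
\end{enumerate}
\end{defin}

\begin{prop}\label{easy}
The axioms $(I)$, $(M)$, $(T)$, and $(C)_{<\kappa}$ hold for $\dnf$.
\end{prop}

{\bf Proof:} $(I)$ and $(M)$ are immediate from the definition. For the others, fix a small tuple $a$ from the left side of the conclusion and a small $N^- \prec N$. In $(T)$, realize $gtp(a/N^-)$ by $a' \in M'$ and then realize $gtp(a'/N^-)$ in $M$. In $(C)_{<\kappa}$(a), the assumption applied to $a$ and $N^-$ gives a realization in some $M' \prec M$. In (b), directedness puts $a$ inside a single $A_i$, so there is a realization in $M_i$. \hfill \dag\\

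As in \cite[Section 3]{bgkv}, we allow any set on the right: $A \dnf_M B$ means that $A \dnf_M N$ for some $N \succ M$ containing $B$. By $(M)$, this changes nothing when $B$ is a model extending $M$. The extended relation is invariant and passes to subtuples on both sides. In this notation, $(S)$ says that $A \dnf_M B$ implies $B \dnf_M A$.

\section{Commuting coheirs}\label{connect}

Fix $M \in K_{\geq \kappa}$. A \emph{copy} of a sequence is a sequence with the same Galois type over $M$.

\begin{prop}\label{commute}
Assume that $K$ is fully $<\kappa$-tame and -type short, that the weak $\kappa$-order property fails, and that $\dnf$ has Extension. Let $A'$ be a copy of $A$ and $B'$ a copy of $B$. Then
$$A \dnf_M B \ \text{ and } \ B' \dnf_M A' \quad \Longrightarrow \quad AB \equiv_M A'B'.$$
\end{prop}

The order property meant here is that of \cite[Definition 4.2]{bg}.

\begin{defin}
$K$ has the \emph{weak $\kappa$-order property} iff there are a small model $M^-$, distinct types $p, q$ over $M^-$, and tuples $\seq{a_i, b_i : i < \kappa}$, with the $a_i$ of one small length and the $b_i$ of one small length, such that $a_i b_j$ realizes $p$ for $i \leq j$ and realizes $q$ for $i > j$.
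\end{defin}

The following lemma is all that the proof needs to know about coheir.

\begin{lemma}\label{spread}
Assume that $\dnf$ has Extension. Let $a$, $b$, and $M^- \prec M$ be small, with $a \dnf_M b$. For any set $X$ of copies of $b$, there is a copy $a^*$ of $a$ such that
$$a^* b^* \equiv_{M^-} ab \quad \text{ for all } b^* \in X.$$
\end{lemma}

{\bf Proof:} Say $a \dnf_M N$ with $b \in N$, and let $N^+ \succ N$ contain the tuples in $X$. Extension gives $a^* \equiv_N a$ with $a^* \dnf_M N^+$. Given $b^* \in X$, take $a_0 \in M$ realizing the type of $a^*$ over a small submodel of $N^+$ that contains $M^-$, $b$, and $b^*$. Then
$$a^* b^* \ \equiv_{M^-}\ a_0 b^* \ \equiv_{M^-}\ a_0 b \ \equiv_{M^-}\ a^* b \ \equiv_{M^-}\ ab.$$
The first and third steps hold by the choice of $a_0$, the second because $b^* \equiv_M b$ and $a_0 \in M$, and the last because $a^* \equiv_N a$. \hfill \dag\\

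{\bf Proof of Proposition \ref{commute}:} Let $a, b$ be small subtuples of $A, B$, let $a', b'$ be the corresponding subtuples of $A', B'$, and let $M^- \prec M$ be small. By tameness and type shortness, it suffices to show $ab \equiv_{M^-} a'b'$.

Apply Lemma \ref{spread} alternately to $a \dnf_M b$ and to $b' \dnf_M a'$. At stage $i < \kappa$, this gives first a copy $a_i$ of $a$ and then a copy $b_i$ of $b$ such that
$$a_i b_j \equiv_{M^-} ab \ \text{ for all } j < i, \qquad\quad a_j b_i \equiv_{M^-} a'b' \ \text{ for all } j \leq i.$$
Since the weak $\kappa$-order property fails, $gtp(a'b'/M^-) = gtp(ab/M^-)$. \hfill \dag

\section{The main theorem}\label{main}

\begin{theorem}[Boney and Grossberg]\label{mainthm}
Suppose that the AEC $K$ has amalgamation, joint embedding, and no maximal models, that $\kappa > LS(K)$, and that
\begin{enumerate}
\item $K$ is fully $<\kappa$-tame and -type short;
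\item the weak $\kappa$-order property fails in $K$; and
\item $(E)$ holds for $\dnf$.
\end{enumerate}
Then $\dnf$ is an independence relation.
\end{theorem}

{\bf Proof:} By Proposition \ref{easy} and (3), only $(S)$ and $(U)$ remain. Let $M \in K_{\geq\kappa}$ and $A \dnf_M B$. Existence, followed by Extension to a model containing $M$ and $A$, gives a copy $B'$ of $B$ with $B' \dnf_M A$. By Proposition \ref{commute},
\begin{equation}\tag{$*$}
A^* B \equiv_M AB' \quad \text{ for every copy $A^*$ of $A$ with } A^* \dnf_M B.
\end{equation}

For $(S)$, take $A^* = A$. Then $AB \equiv_M AB'$, so $B \dnf_M A$ by invariance.

For $(U)$, let $B$ enumerate $N$ and let $A'$ be a copy of $A$ with $A' \dnf_M N$. By $(*)$, we have $AB \equiv_M AB' \equiv_M A'B$. An automorphism sending $AB$ to $A'B$ fixes $N$ pointwise, so $A \equiv_N A'$. \hfill \dag\\

This completes the proof of the main theorem. The two uses of Lemma \ref{spread} in Proposition \ref{commute} need not concern the same relation, and this gives canonicity.

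\begin{cor}[{\cite[Theorem 6.7]{bgkv}}]\label{canon}
In the situation of Theorem \ref{mainthm}, every relation $\adnf$ with $(I)$, $(M)$, $(E)$, and $(U)$ agrees with $\dnf$ on $K_{\geq \kappa}$.
\end{cor}

{\bf Proof:} We first check Lemma \ref{spread} for $\adnf$. Let $a \adnf_M N$ with $b \in N$, and write $X = \{f(b) : f \in F\}$ for a set $F \subseteq Aut_M \sea$. Take $a^* \equiv_N a$ with $a^* \adnf_M N^+$, where $N^+$ contains $N$ and each $f(N)$. For $f \in F$, both $a^* \adnf_M f(N)$ and $f(a) \adnf_M f(N)$ hold. So $(U)$ gives $a^* f(b) \equiv_M f(a) f(b) \equiv_M ab$, as required.

Hence Proposition \ref{commute} holds with $\adnf$ in its first premise. Suppose $A \adnf_M N$, let $B$ enumerate $N$, and choose a copy $B'$ of $B$ with $B' \dnf_M A$. Then $AB \equiv_M AB'$, so $B \dnf_M A$, and $A \dnf_M N$ by $(S)$.

Conversely, suppose $A \dnf_M N$ and choose a copy $A'$ of $A$ with $A' \adnf_M N$. We have just seen that $A' \dnf_M N$. Thus $A \equiv_N A'$, and $A \adnf_M N$ by $(I)$. \hfill \dag

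\section{The order property revisited}\label{revisit}

The recursion in Proposition \ref{commute} can be continued to any length. We use this to strengthen the main theorem.

\begin{theorem}\label{noop}
Theorem \ref{mainthm} and Corollary \ref{canon} remain true without hypothesis (2).
\end{theorem}

Call a sequence of tuples $\seq{c_i : i < \mu}$ \emph{ordered} if, for all $i < j < \mu$ and $k < l < \mu$, no automorphism of $\sea$ sends $c_i c_j$ to $c_l c_k$. Recall that $K$ is \emph{Galois stable in $\lambda$} if there are at most $\lambda$ types of single elements over each model of size $\lambda$. We quote one result, which goes back to Shelah \cite[Section 4]{sh394}.

\begin{fact}[{\cite[Theorem 4.13]{vinf}}]\label{stabfact}
Suppose that $K$ is $<\kappa$-tame and Galois stable in some $\lambda \geq \kappa$. Then for each $\alpha < \kappa$, there is a cardinal $\mu$ such that no sequence of $\mu$ many $\alpha$-tuples is ordered.
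\end{fact}

The needed stability comes from Existence. The first half of the next proof is a form of local character; compare \cite[Theorem 8.2]{bg}, where $\kappa$ is strongly compact. The second half is the usual count of coheirs.

\begin{lemma}\label{stable}
If $K$ is $<\kappa$-tame and $\dnf$ has Existence, then $K$ is Galois stable in $\lambda = 2^{2^\kappa}$.
\end{lemma}

{\bf Proof:} Fix $N \in K_\lambda$. We claim that each element $a$ satisfies $a \dnf_M N$ for some $M \prec N$ of size $\kappa$. If not, build an increasing chain $\seq{M_i \prec N : i < \omega_1}$ of models of size $\kappa$, together with small $N_i \prec M_{i+1}$, such that $M_i$ omits $gtp(a/N_i)$. There is a set $J \subseteq \omega_1$ of order type $\omega$ for which $\bigcup_{i \in J} N_i$ is small. Indeed, any such $J$ works if $\kappa$ has uncountable cofinality, and otherwise the pigeonhole principle bounds infinitely many of the $\|N_i\|$ by a single cardinal below $\kappa$. Let $M^* = \bigcup_{i \in J} M_i$, and let $N^- \prec M^*$ be small and contain $\bigcup_{i \in J} N_i$. By Existence, an element of $M^*$ realizes $gtp(a/N^-)$. It lies in $M_i$ for some $i \in J$ and realizes $gtp(a/N_i)$, a contradiction.

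There are at most $\lambda^\kappa = \lambda$ choices of $M$, so fix one. To each $p = gtp(a/N)$ with $a \dnf_M N$, assign the family $F_p$ of all sets
$$\{m \in M : m \text{ realizes } p \rest N^-\}, \qquad N^- \prec N \text{ small}.$$
Any two members of $F_p$ meet. If $p \neq q$, then tameness gives a member of $F_p$ disjoint from a member of $F_q$, so $F_p \neq F_q$. Thus there are at most $2^{2^\kappa}$ such types. \hfill \dag\\

{\bf Proof of Theorem \ref{noop}:} Hypothesis (2) was used only in the last line of the proof of Proposition \ref{commute}. Suppose there that $ab \not\equiv_{M^-} a'b'$. Given any $\mu$, run the recursion for $\mu$ stages and set $c_i = a_i b_i m$, where $m$ enumerates $M^-$. If $i < j$ and $k < l$, an automorphism sending $c_i c_j$ to $c_l c_k$ would give
$$a'b' \equiv_{M^-} a_i b_j \equiv_{M^-} a_l b_k \equiv_{M^-} ab.$$
So $\seq{c_i : i < \mu}$ is ordered, and its terms have a small length that does not depend on $\mu$. This contradicts Lemma \ref{stable} and Fact \ref{stabfact}. \hfill \dag

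\begin{remark}\label{succ}
The assumption in \cite[Theorem 5.15]{vinf} excludes ordered sequences of $\kappa$ many small tuples. If $\kappa = \theta^+$, such a sequence always exists. Take distinct elements $\seq{e_i : i < \kappa}$, and let $c_i$ list $\{e_j : j \leq i\}$ in length $\theta$, beginning with $e_i$ and allowing repetitions. The first entry of $c_i$ then occurs in $c_j$ exactly when $i \leq j$. In contrast, the hypotheses of Theorem \ref{mainthm} can hold at a successor: take the class of infinite sets and $\kappa = \aleph_1$.
\end{remark}

\end{document}
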